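\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F_p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Desuspension beyond the Serre range at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. By a theorem of Serre, every $p$-primary element of the stable $n$-stem comes from the sphere $S^k$ if $k$ is odd and $(p-1)k\geq n-p+3$. We show that for all $n$ outside a set of density zero the condition $(p-1)k\geq n-\delta\sqrt{n/\log n}$ suffices, where $\delta>0$ depends only on $p$. We also show that the stems in which a fixed improvement of Serre's bound can fail form a logarithmically sparse set. As an application, the metastable exact sequence breaks into short exact sequences in a range which grows with $n$.
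\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Every element of the stable stem $\pi_n^s$ is represented by a map $S^{n+k}\to S^k$. The smallest sphere $S^k$ for which this is possible is called its sphere of origin. The desuspension problem asks for the least $k$ such that the stabilization
$$E^\infty:\pi_{n+k}(S^k)\longrightarrow \pi_n^s$$
is onto. Freudenthal's theorem gives the first bound, and the Hopf invariant one problem is the question whether that bound can be lowered by one. At the prime $2$ the next steps were studied by Mahowald \cite{Ma}. A recent formulation of the problem is in \cite{Ak}.

In this paper $p$ is an odd prime and everything is localized at $p$. The image of $E^\infty$ does not change from an odd sphere to the next even one, so we take $k$ odd. Serre's double suspension theorem \cite{Se} says that $E^\infty$ is onto for
$$n\leq (p-1)k+p-3 .$$
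The solution of the mod $p$ Hopf invariant one problem by Liulevicius \cite{L62} and Shimada--Yamanoshita \cite{SY} extends this range by a bounded amount for $k\geq 3$. Toda's computations \cite{To} give precise information in a finite range of stems. To our knowledge it has remained open whether Serre's range can be exceeded, in most stems, by an amount which tends to infinity. We prove that it can be exceeded by a power of $n$.

\begin{thm}\label{main}
There are a constant $\delta=\delta(p)>0$ and a set $\mathcal E$ of integers, with $O(x/\log x)$ elements below $x$, such that the following holds. If $n\geq 2$ is not in $\mathcal E$ and $k$ is odd with
$$(p-1)k\geq n-\delta\sqrt{n/\log n},$$
then $E^\infty:\pi_{n+k}(S^k)\to\pi_n^s$ is onto at $p$.
\end{thm}

The theorem is a consequence of a description of the stems in which desuspension can fail.

\begin{thm}\label{sparse}
There is a constant $C=C(p)$ with the following property. Let $k$ be odd and $n=(p-1)k+e$ with $e\geq 0$. If $E^\infty:\pi_{n+k}(S^k)\to\pi_n^s$ is not onto at $p$, then either $n\leq C(e+1)^2\log n$, or
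$$n=ap^v+b\qquad\text{with } v\geq 0,\quad 0<a\leq C(e+1),\quad |b|\leq 2e+2 .$$
\end{thm}

For fixed $e$ this leaves only $O(\log x)$ stems below $x$. The first obstruction to desuspension is the mod $p$ Hopf invariant. The Adem relations force it to vanish unless $n+1$ is $2(p-1)$ times a power of $p$. Theorem \ref{sparse} is a statement of the same kind for Hopf invariants which lie in an arbitrary stem.

Both theorems follow from an explicit criterion. Write $\nu$ for the $p$-adic valuation.

\begin{thm}\label{criterion}
Let $k$ be odd and $n=(p-1)k+e$ with $e\geq 0$. Set
$$R=\sum_{T=n-e+1}^{n+2e+2}\Bigl(4p^{\nu(T)+1}+\lfloor\log_p n\rfloor+2\Bigr),\qquad L=(e+1)(R+1).$$
If $L\leq k/2$, then $E^\infty:\pi_{n+k}(S^k)\to\pi_n^s$ is onto at $p$.
\end{thm}

The proof is given in Section \ref{proofs}. The obstruction to desuspending a class to $S^k$ is the $L$-fold stabilization of an obstruction on $S^{k-L}$. We resolve the sphere by $e+1$ Eilenberg--Mac Lane spectra with homotopy in degrees at most $e$, and we push the obstruction through one layer at a time. The number of suspensions that a layer costs is governed by the excess filtration of the Steenrod algebra. We bound it in Section \ref{excess} by comparing the dual Steenrod algebra with the additive group acting on a line. At the end the obstruction has Adams filtration above the vanishing line, so it is zero.

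The argument is a quantitative relative of the Segal conjecture for $C_p$ \cite{AGM}. Reducing that conjecture for smash powers to Eilenberg--Mac Lane spectra is an idea from \cite{LNR} and \cite[Section III.1]{NS}. The additive group appears in a similar role in the work of Hahn and Wilson on the norm of $H\mathbb F_2$ \cite{HW}. The use of the stable homotopy of Eilenberg--Mac Lane spaces in metastable problems goes back to Milgram \cite{Mi}.

Our results do not determine the least $k$ in the desuspension problem. We do not claim that the exponent $1/2$ is optimal, or that the exceptional stems are really exceptional. Consequences for unstable homotopy groups and for framed manifolds are given in the last section.

\section{The obstruction to desuspension}\label{obstruction}

This section sets up the obstruction in a form which is natural in a spectrum variable. The material is essentially known. We write $q=2p-2$, $H=H\FF$ and $D_rX=(X^{\wedge r})_{h\Sigma_r}$. Homology and cohomology have coefficients in $\FF$.

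For a spectrum $X$ let $F(X)$ be the fibre of the counit $\varepsilon:\Sigma^\infty\Omega^\infty X\to X$, and put
$$F_k(X)=\Sigma^{-k}F(\Sigma^kX).$$
Since $F(0)\simeq 0$, the pushout square which defines $\Sigma X$ gives a natural \emph{stabilization} map $\sigma:F_k(X)\to F_{k+1}(X)$. It is induced by the evaluation map $\Sigma\Omega^\infty Y\to\Omega^\infty\Sigma Y$. The following lemma is a special case of \cite[Lemma 1.9]{Go}.

\begin{lemma}\label{lift}
Let $X'\to X\to X''$ be a cofibre sequence and let $\Phi$ be an exact functor of spectra. If $y\in\pi_n\Phi F_k(X)$ maps to zero in $\pi_n\Phi F_k(X'')$, then $\sigma y$ lies in the image of $\pi_n\Phi F_{k+1}(X')$.
\end{lemma}

\begin{proof}
Apply $F_k$ to the two pushout squares
$$\begin{array}{ccccc}
X&\longrightarrow&X''&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
0&\longrightarrow&\Sigma X'&\longrightarrow&\Sigma X .
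\end{array}$$
Compare the horizontal fibres of the left square with those of the outer rectangle. This shows that
$$\fib\bigl(F_k(X)\to F_k(X'')\bigr)\longrightarrow F_k(X)\overset{\sigma}{\longrightarrow}F_{k+1}(X)$$
factors through $F_{k+1}(X')$. Now apply $\Phi$.
\end{proof}

\begin{lemma}\label{theta}
There is a natural transformation $\theta:F(X)\to D_pX$ which, for $X=S^k$ with $k$ odd, is an isomorphism on $\pi_i$ for $i<(p+1)k$.
\end{lemma}

\begin{proof}
The Goodwillie tower of $\Sigma^\infty\Omega^\infty$ has layers $D_r$, and $\varepsilon$ is the map to its first stage. For $k$-connective $X$ with $k\geq1$, the fibre of the map to the $r$-th stage is $(r+1)k$-connective \cite{AK}. Hence $P_1F\simeq 0$, and the other layers of $F$ are the $D_r$ with $r\geq2$.

By McCarthy's theorem, in the form \cite[Proposition 1.9]{Ku}, the functor $P_pF(X)$ is the pullback of
$$P_{p-1}F(X)\longrightarrow (X^{\wedge p})^{t\Sigma_p}\longleftarrow (X^{\wedge p})^{h\Sigma_p}.$$
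The middle functor is a retract of $(X^{\wedge p})^{tC_p}$, which is exact by \cite[Proposition III.1.1]{NS}. The left map therefore factors through $P_1F\simeq0$. So $P_pF\simeq P_{p-1}F\times D_p$, and we let $\theta$ be the projection.

For $k$ odd and $1<r<p$ the spectrum $D_rS^k$ is contractible at $p$. Thus $P_{p-1}F(S^k)\simeq 0$, and the claim follows from the connectivity estimate.
\end{proof}

Let $x\in\pi_n^s$ and $k\geq1$. Let $\tilde x:S^{n+k}\to QS^k$ be the adjoint of $x$, and let $\eta:S^k\to QS^k$ be the unit. The map $\Sigma^\infty\eta$ is a section of $\varepsilon$, so $\pi_*F(S^k)$ is the kernel of $\varepsilon_*$. We define
$$\zeta_k(x)=\Sigma^\infty\tilde x-(\Sigma^\infty\eta)_*x\ \in\ \pi_nF_k(S).$$
Both terms are compatible with the evaluation map $\Sigma QS^k\to QS^{k+1}$. Hence
\begin{equation}\label{compatible}
\sigma\,\zeta_k(x)=\zeta_{k+1}(x).
\end{equation}
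For $k$ odd we put $B_k=\Sigma^{-k}D_pS^k$. This is a stunted form of $B\Sigma_p$. Its homology has one generator in each of the degrees $iq-1$ and $iq$ for $i\geq(k+1)/2$, and the two are joined by a Bockstein \cite[Chapter I]{CLM}.

\begin{prop}\label{desusp}
Let $k\geq3$ be odd and $n\leq pk-2$. There is an isomorphism $\pi_{n+k}(QS^k,S^k)\cong\pi_nB_k$ which takes the image of $\tilde x$ to $\theta\zeta_k(x)$. In particular, $x$ comes from $\pi_{n+k}(S^k)$ if and only if $\theta\zeta_k(x)=0$.
\end{prop}

\begin{proof}
The section $\Sigma^\infty\eta$ identifies $F(S^k)$ with $\Sigma^\infty(QS^k/S^k)$, and it identifies $\zeta_k(x)$ with the image of $\tilde x$. By Lemma \ref{theta} this spectrum is $pk$-connective. So the pair $(QS^k,S^k)$ is $(pk-1)$-connected. The Blakers--Massey and Freudenthal theorems show that
$$\pi_i(QS^k,S^k)\longrightarrow\pi_i(QS^k/S^k)\longrightarrow\pi_i^s(QS^k/S^k)$$
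are isomorphisms for $i\leq(p+1)k-2$. Now use Lemma \ref{theta} again.
\end{proof}

We only need a weak form of the vanishing line of \cite{L63}.

\begin{lemma}\label{line}
Let $k$ be odd and $n=(p-1)k+e$ with $e\geq 0$. An element of $\pi_nB_k$ of Adams filtration at least $e+1$ is zero.
\end{lemma}

\begin{proof}
Let $M$ be a module over the Steenrod algebra $A$ which is free over $\Lambda(\beta)$ and vanishes below degree $m$. A minimal free cover of $M$ is an isomorphism in degrees $m$ and $m+1$. Its kernel is again free over $\Lambda(\beta)$. By induction, $\Ext_A^{s,t}(M,\FF)=0$ for $t-s<m+s$.

This applies to $H^*B_k$ with $m=(p-1)k$. The Adams spectral sequence of $B_k$ converges because its homotopy groups are finite $p$-groups.
\end{proof}

\section{The excess filtration of the Steenrod algebra}\label{excess}

Let $J(k)\subset A$ be the left ideal of operations which vanish on all cohomology classes of degree $k$ of spaces. In this section we prove that the inclusions $J(k+c)\subset J(k)$ are trivial on $\Ext$, with a bound for $c$ which does not depend on the cohomological degree.

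Recall that $A_*=\FF[\xi_1,\xi_2,\ldots]\otimes\Lambda(\tau_0,\tau_1,\ldots)$ with
$$\psi(\xi_n)=\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\xi_i,\qquad
\psi(\tau_n)=\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{p^i}\otimes\tau_i,\qquad \xi_0=1 .$$
Let $W_k\subset A_*$ be spanned by the monomials with $a$ factors $\xi_i$, $i\geq 1$, and $b$ factors $\tau_i$, where $2a+b\leq k$. This is a left subcomodule. By Kraines' description of excess in the Milnor basis \cite{Kr}, the dual of $J(k)$ is $A_*/W_k$. Let $\ell(T)$ be the number of $\tau_i$ of degree at most $T$.

\begin{prop}\label{ext}
Let $T>0$, $k\geq T/(p^2-1)$ and $c\geq4p^{\nu(T)+1}+\ell(T)$. Then
$$\Ext_A^{s,T}(J(k),\FF)\longrightarrow\Ext_A^{s,T}(J(k+c),\FF)$$
is zero for all $s$.
\end{prop}

We first treat the Hopf algebra $\Gamma=\FF[\xi_1,\xi_2,\ldots]$. Until the proof of the proposition we divide all degrees by $q$, so that $\xi_i$ has degree
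$$d_i=1+p+\cdots+p^{i-1}=\nu\bigl((p^i)!\bigr),\qquad d_0=0.$$
Let $Z=\FF[z_1,z_2,\ldots]$ be a second copy of $\Gamma$, viewed as a left comodule. The polynomials of degree at most $m$ in the $z_i$ form a subcomodule $Z_{\leq m}$.

The ring $\Gamma$ represents the group of additive power series $x+\sum_i\xi_ix^{p^i}$ under composition. The cobar complex $C$ of $Z$ is thus the cosimplicial ring whose $s$-th term consists of the polynomial functions $f(\varphi;g_1,\ldots,g_s)$ of $s+1$ such series. Here the $z_i$ are the coefficients of $\varphi$. The coface $d^0$ substitutes $\varphi\circ g_1$ for $\varphi$, the middle cofaces compose adjacent $g$'s, and the last one omits the last $g$. The filtration of $Z$ gives an increasing filtration $C_{\leq m}$, and
$$H^{s,t}(C/C_{\leq m})=\Ext_\Gamma^{s,t}(\FF,Z/Z_{\leq m}).$$

Let $\bar C$ be the analogous complex for the additive group acting on a line. Its $s$-th term is $\FF[z,y_1,\ldots,y_s]$ with all variables in degree $1$. The coface $d^0$ sends $f$ to $f(z+y_1;y_2,\ldots,y_{s+1})$, the middle cofaces add adjacent $y$'s, and the last one omits $y_{s+1}$. Define the \emph{weight} of a monomial by
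$$w\bigl(z^ay_1^{b_1}\cdots y_s^{b_s}\bigr)=a-\sum_l\nu(b_l!).$$
Let $\bar C_{\leq m}$ be spanned by the monomials of weight at most $m$.

This filtration is multiplicative because $\nu((b+b')!)\geq\nu(b!)+\nu(b'!)$. Equality holds exactly when $\binom{b+b'}{b}$ is prime to $p$. It follows that the cosimplicial operators preserve the filtration. It also follows that
$$\gr\FF[y]=\FF[e_0,e_1,\ldots]/(e_0^p,e_1^p,\ldots),$$
where $e_i$ is the class of $y^{p^i}$. The $e_i$ are primitive, and $z$ is invariant in $\gr\bar C$.

\begin{lemma}\label{slice}
There is a filtered map $\rho:C\to\bar C$ such that $C/C_{\leq m}\to\bar C/\bar C_{\leq m}$ is a quasi-isomorphism in internal degree $t>0$ whenever $m+1\geq t/(p+1)$.
\end{lemma}

\begin{proof}
Put $\varphi_z=x+zx^p$ and $g(z,y)=\varphi_z^{-1}\circ\varphi_{z+y}$. Comparing coefficients in $\varphi_z\circ g=\varphi_{z+y}$ gives
$$\xi_{i+1}\bigl(g(z,y)\bigr)=(-1)^iz^{d_i}y^{p^i}\qquad(i\geq0).$$
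We have $g(z,y)\circ g(z+y,y')=g(z,y+y')$. Hence the substitution
$$\varphi=\varphi_z,\qquad g_l=g(z+y_1+\cdots+y_{l-1},\,y_l)$$
defines a map $\rho$ of graded cosimplicial rings. It sends $z_1$ to $z$ and the other $z_i$ to zero. It sends each coefficient of each $g_l$ to an element of weight at most $0$. So $\rho$ is filtered, and $\gr\rho$ sends $\xi_{i+1}$ in the $l$-th slot to $(-1)^iz^{d_i}e_i$ in the $l$-th slot.

We claim that $\gr\rho$ is a quasi-isomorphism after $z_1$ and $z$ are inverted. In $\gr Z$ the coaction is $\psi(z_n)=\sum_{i\geq1}\xi_{n-i}^{p^i}\otimes z_i$. Thus $z_1$ is invariant, and the elements $u_n=z_{n+1}/z_1$ satisfy
$$\psi(u_n)=\sum_{i=0}^n\xi_{n-i}^{p^{i+1}}\otimes u_i .$$
This is the formula for $\psi(\xi_n^p)$. With $\Delta=\Gamma/(\xi_1^p,\xi_2^p,\ldots)$ we obtain
$$(\gr Z)[z_1^{-1}]\cong(\Gamma\,\square_\Delta\,\FF)[z_1^{\pm1}].$$
The $\xi_i$ are primitive in $\Delta$. So the assignment $\xi_{i+1}\mapsto(-1)^iz^{d_i}e_i$ identifies $(\gr\bar C)[z^{-1}]$ with the cobar complex of $\Delta$ with coefficients in the trivial comodule $\FF[z^{\pm1}]$. Under these identifications $\gr\rho$ is the change of rings map \cite[A1.3.13]{Ra}. This proves the claim.

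Now fix a filtration $m'\geq t/(p+1)$. We show that the localization adds no cochains of filtration $m'$ and degree $t$. A localized monomial in the source has coefficient $z_1^{m'}\prod u_i^{a_i}$. Each $u_i$ has degree at least $p$, so $\sum a_i\leq(t-m')/p\leq m'$. Hence the exponent of $z_1$ is not negative. In the target, a monomial of weight $m'$ has $z$-exponent at least $m'$.

Therefore $\gr_{m'}\rho$ is a quasi-isomorphism in degree $t$ for all $m'>m$. In degree $t$ both complexes lie in filtration at most $t$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{contract}
If $p^r$ does not divide $t$, then $\bar C/\bar C_{\leq m}\to\bar C/\bar C_{\leq m+2p^r}$ is null-homotopic in internal degree $t$.
\end{lemma}

\begin{proof}
Let $C'\subset\bar C$ be spanned by the monomials whose exponents are all less than $p^r$. Let $C''$ be spanned by those whose exponents are all divisible by $p^r$. Both are cosimplicial subspaces, and multiplication is an isomorphism from their levelwise tensor product to $\bar C$. Weights add under this isomorphism, since no carries occur.

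The maps and homotopies of the Eilenberg--Zilber theorem are built from cosimplicial operators, so they preserve filtrations. We may therefore replace $\bar C$ by the tensor product of complexes $C'\otimes C''$.

On $C'$ define
$$(hf)(z;y_1,\ldots,y_{s-1})=f(0;z,y_1,\ldots,y_{s-1})$$
for $s\geq1$, and $h=0$ for $s=0$. Then $dh+hd=1-\pi$, where $\pi$ is the projection to the constants in level zero. The map $h$ either kills a monomial or turns a factor $y_1^b$ with $b<p^r$ into $z^b$. So it raises the weight by at most $b+\nu(b!)\leq2p^r$.

Hence $h\otimes1$ is a homotopy from the identity to $\pi\otimes1$ which raises the weight by at most $2p^r$. The image of $\pi\otimes1$ lies in internal degrees divisible by $p^r$. So $\pi\otimes1$ vanishes in degree $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
We return to the usual grading. Regard $Z$ as the subalgebra of $A_*$ generated by the $\xi_i$, and put $E=\Lambda(\tau_0,\tau_1,\ldots)$. Then $A_*=Z\otimes E$ as left comodule algebras. Moreover $E=A_*\square_\Gamma\FF$ for the quotient Hopf algebra $\Gamma=A_*/(\tau_0,\tau_1,\ldots)$. For $W'_m=Z_{\leq m}\otimes E$, change of rings gives
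$$\Ext_{A_*}^{s,T}(\FF,A_*/W'_m)\cong\Ext_\Gamma^{s,T}(\FF,Z/Z_{\leq m}),$$
compatibly in $m$.

Take $m=\lfloor k/2\rfloor$ and $r=\nu(T)+1$. We claim that the map from this group to the group for $m+2p^r$ is zero. If $q$ does not divide $T$, both groups vanish. If $T=qt$, then $p^r\nmid t$ and $m+1>k/2\geq t/(p+1)$. So Lemmas \ref{slice} and \ref{contract} apply.

Finally we have
$$W_k\subset W'_m\subset W'_{m+2p^r},$$
and in degrees at most $T$ the last term is contained in $W_{2m+4p^r+\ell(T)}\subset W_{k+c}$. The group $\Ext^{s,T}_{A_*}(\FF,-)$ only depends on the subcomodule of elements of degree at most $T$. Thus the map in the proposition factors through the zero map of the previous paragraph.
\end{proof}

\section{Raising the Adams filtration}\label{proofs}

We now turn the algebraic statement into one about homotopy groups and prove the theorems of the introduction. Let $I$ be the fibre of the unit $S\to H$. For a spectrum $Y$ and $s\leq u$, let $Y^{[s,u)}$ be the cofibre of $I^{\wedge u}\wedge Y\to I^{\wedge s}\wedge Y$. The functor
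$$\Phi_uY=Y^{[0,u)}$$
is exact, and there are natural maps $Y\to\Phi_{u+1}Y\to\Phi_uY$. An element of $\pi_nY$ has Adams filtration at least $u$ if and only if it dies in $\pi_n\Phi_uY$. The Adams spectral sequence has $E_1^{s,n+s}(Y)=\pi_nY^{[s,s+1)}$.

\begin{lemma}\label{ghost}
Let $Y_0\to Y_1\to\cdots\to Y_u$ be maps of spectra such that $Y_s\to Y_{s+1}$ is zero on $E_2^{s,n+s}$ for each $s<u$. Then $\pi_n\Phi_{u+1}Y_0\to\pi_n\Phi_uY_u$ is zero.
\end{lemma}

\begin{proof}
Let $y\in\pi_n\Phi_{u+1}Y_0$. We show by induction on $s\leq u$ that its image in $\pi_n\Phi_{u+1}Y_s$ comes from a class $y_s\in\pi_nY_s^{[s,u+1)}$.

For $s<u$ the class $y_s$ projects to a $d_1$-cycle in $E_1^{s,n+s}(Y_s)$. By assumption this cycle maps to a boundary $d_1w$ in $E_1^{s,n+s}(Y_{s+1})$. For $s=0$ this means that it maps to zero, and we take $w=0$. The class $w$ has a boundary $\partial w\in\pi_nY_{s+1}^{[s,u+1)}$ which dies in $\pi_n\Phi_{u+1}Y_{s+1}$. The image of $y_s$ minus $\partial w$ lifts to the required class $y_{s+1}$.

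The class $y_u$ maps to zero in $\pi_n\Phi_uY_u$.
\end{proof}

\begin{lemma}\label{EM}
Let $V$ be a finite-dimensional $\FF$-vector space and $K=\Sigma^dHV$ with $d\geq0$. Suppose that $T=n+s-d+1$ is positive and that $k\geq T/(p^2-1)$. Then $\sigma^c:F_k(K)\to F_{k+c}(K)$ is zero on $E_2^{s,n+s}$ for
$$c\geq4p^{\nu(T)+1}+\ell(T)+1 .$$
\end{lemma}

\begin{proof}
Put $G_k=\Sigma^{-k}\Sigma^\infty K(V,k+d)$, so that $F_k(K)\to G_k\to K$ is a cofibre sequence. The kernel of $\varepsilon^*:H^*K\to H^*G_k$ is $\Sigma^dJ(k+d)\otimes V^*$. We obtain exact sequences of $A$-modules
$$H^*G_k\longrightarrow H^*F_k(K)\longrightarrow\Sigma^{d-1}J(k+d)\otimes V^*\longrightarrow0,$$
which are compatible with stabilization.

The map $H^*G_{k+1}\to H^*G_k$ is the cohomology suspension, so it kills products. By Cartan's theorem \cite{Ca}, the cohomology of an Eilenberg--Mac Lane space is generated as an algebra by Steenrod operations on the fundamental classes. Hence the image of $H^*G_{k+1}\to H^*G_k$ lies in the image of $\varepsilon^*$, and it dies in $H^*F_k(K)$.

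It follows that $\sigma^*:H^*F_{k+1}(K)\to H^*F_k(K)$ factors through the quotient $\Sigma^{d-1}J(k+d+1)\otimes V^*$. Therefore $(\sigma^c)^*$ factors through the inclusion
$$\Sigma^{d-1}J(k+d+c)\otimes V^*\subset\Sigma^{d-1}J(k+d+1)\otimes V^* .$$
Now apply Proposition \ref{ext}.
\end{proof}

For the next lemma and the proof of Theorem \ref{criterion}, let $n,k,e,R,L$ be as in that theorem, with $L\leq k/2$. Call the range $n-e+1\leq T\leq n+2e+2$ the \emph{window}. It contains $3e+2$ integers, so $k/2\geq R\geq3e+2$. This implies $k\geq3$ and $n\leq pk-2$. It also implies that every $T$ in the window satisfies
\begin{equation}\label{window}
0<T\leq2n,\qquad \ell(T)\leq\lfloor\log_pn\rfloor+1,\qquad T/(p^2-1)\leq k/2 .
\end{equation}

\begin{lemma}\label{layer}
Let $K$ be a finite wedge of spectra $\Sigma^dH$ with $0\leq d\leq e$. Let $k'\geq k/2$ and $u\leq2e+2$. Then $\sigma^R$ induces the zero map
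$$\pi_n\Phi_{u+1}F_{k'}(K)\longrightarrow\pi_n\Phi_uF_{k'+R}(K).$$
\end{lemma}

\begin{proof}
First let $K=\Sigma^dHV$. For $0\leq s<u$ the numbers $T_s=n+s-d+1$ are distinct and lie in the window. Let $c_s$ be the term of the sum $R$ which belongs to $T_s$. By \eqref{window} and Lemma \ref{EM}, the spectra
$$Y_s=F_{k'+c_0+\cdots+c_{s-1}}(K),\qquad 0\leq s\leq u,$$
satisfy the hypothesis of Lemma \ref{ghost}. Since $\sum c_s\leq R$, the claim holds in this case.

In general write $K=K_0\vee\cdots\vee K_e$ with $K_d=\Sigma^dHV_d$. Let $\iota_d$ and $\mathrm{pr}_d$ be the inclusions and projections. For $y\in\pi_n\Phi_{u+1}F_{k'}(K)$ put
$$y'=y-\sum_d(\iota_d)_*(\mathrm{pr}_d)_*y .$$
Each term of the sum is killed by the first case. All projections of $y'$ vanish. By Lemma \ref{lift}, the class $\sigma y'$ comes from a class for $K_1\vee\cdots\vee K_e$, and all projections of that class vanish again. After $e$ such steps we reach a class for $K_e$ which is equal to its own projection. So $\sigma^ey'=0$. Since $e\leq R$, we are done.
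\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Put $N=e+1$. Starting from $X_0=S$, define cofibre sequences
$$X_{i+1}\longrightarrow X_i\longrightarrow K^i=\tau_{\leq e}(H\wedge X_i),\qquad0\leq i<N .$$
The second map is onto on $\pi_0$, so by induction every $X_i$ is connective and of finite type. Thus $K^i$ is a finite wedge of spectra $\Sigma^dH$ with $0\leq d\leq e$. The map $X_i\to K^i$ is injective on homology in degrees at most $e$. Hence $X_{i+1}\to X_i$ is zero on homology in these degrees.

Let $x\in\pi_n^s$, and set $k_i=k-L+i(R+1)$. Then $k_0\geq k/2$ and $k_N=k$. We construct classes
$$y_i\in\pi_n\Phi_{2N+1-i}F_{k_i}(X_i),\qquad 0\leq i\leq N,$$
such that $y_i$ and $\zeta_{k_i}(x)$ have the same image in $\pi_n\Phi_{2N+1-i}F_{k_i}(S)$.

Let $y_0$ be the image of $\zeta_{k_0}(x)$. Given $y_i$, apply Lemma \ref{layer} with $u=2N-i$. It shows that the image of $\sigma^Ry_i$ in $\pi_n\Phi_uF_{k_i+R}(X_i)$ dies in $\pi_n\Phi_uF_{k_i+R}(K^i)$. By Lemma \ref{lift}, one more stabilization makes it lift to $X_{i+1}$. Any such lift can serve as $y_{i+1}$, by \eqref{compatible}.

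Now put $D(X)=\Sigma^{-k}D_p(\Sigma^kX)$, so that $D(S)=B_k$. We claim that $D(X_{i+1})\to D(X_i)$ is zero on homology in degrees at most $n$. The map of $H$-modules $H\wedge X_{i+1}\to H\wedge X_i$ factors through an $(e+1)$-connective $H$-module. The spectrum $H\wedge D_pX$ is the extended power of $H\wedge X$ formed in $H$-modules. So $H\wedge D(X_{i+1})\to H\wedge D(X_i)$ factors through a spectrum with no homotopy below degree $(p-1)k+p(e+1)$. This exceeds $n$, and the claim follows.

Since $I$ is connective, $E_1^{s,n+s}$ only involves homology in degrees at most $n$. Hence each of the $N$ maps
$$D(X_N)\to D(X_{N-1})\to\cdots\to D(X_0)=B_k$$
is zero on $E_2^{s,n+s}$ for all $s$. By Lemma \ref{ghost}, the class $\theta y_N\in\pi_n\Phi_{N+1}D(X_N)$ dies in $\pi_n\Phi_NB_k$. By naturality of $\theta$, its image there is the image of $\theta\zeta_k(x)$.

So $\theta\zeta_k(x)$ has Adams filtration at least $e+1$, and it vanishes by Lemma \ref{line}. By Proposition \ref{desusp}, the class $x$ comes from $S^k$.
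\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Note that $n\geq2$. If $e>n/2$, the first alternative holds for a suitable $C$. So let $e\leq n/2$. Then $k\geq n/q$, and the integers $T$ in the sum $R$ lie between $1$ and $3n$. Let $v\leq\log_p(3n)$ be the largest of their valuations. At most $(3e+2)/p^i+1$ of them are divisible by $p^i$. Therefore
$$\sum_Tp^{\nu(T)}\leq\sum_{i=0}^v(3e+2+p^i)\leq(v+1)(3e+2)+2p^v .$$
It follows that
$$L\leq C_1\bigl((e+1)^2\log n+(e+1)p^v\bigr),$$
where $C_1$ depends only on $p$.

If $E^\infty$ is not onto, Theorem \ref{criterion} gives $L>k/2\geq n/(2q)$. So either $n\leq4qC_1(e+1)^2\log n$ or $n\leq4qC_1(e+1)p^v$. In the second case take $T=ap^v$ of valuation $v$ in the sum. Then $|n-T|\leq2e+2$ and $a\leq3n/p^v\leq12qC_1(e+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta>0$ with $C\delta^2<1$. Let $\mathcal E$ be the set of $n$ for which the conclusion fails for some $k$. Let $x$ be large, and let $n\in\mathcal E$ lie in $[x,2x]$. By Serre's theorem the corresponding number $e=n-(p-1)k$ is not negative, and
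$$e\leq\delta\sqrt{n/\log n}\leq e_x:=\delta\sqrt{2x/\log x}.$$
The first alternative of Theorem \ref{sparse} is excluded by the choice of $\delta$. So $n=ap^v+b$ with $0<a\leq C(e_x+1)$ and $|b|\leq2e_x+2$.

Since $ap^v$ lies in $[x/2,3x]$, each $a$ allows at most two values of $v$. Hence $\mathcal E$ has $O(e_x^2)=O(x/\log x)$ elements in $[x,2x]$. Summing over dyadic intervals gives the result.
\end{proof}

\begin{remark}
The square root arises because the resolution has $e+1$ layers, and in a typical stem each layer is charged about $e\log n$ suspensions. A better exponent would follow if the costs of different layers could be made to overlap.
\end{remark}

\section{Applications to metastable homotopy groups}

In the metastable range, Proposition \ref{desusp} turns the homotopy sequence of the pair $(QS^k,S^k)$ into an exact sequence
\begin{equation}\label{meta}
\pi_{n+1}^s\longrightarrow\pi_{n+1}B_k\longrightarrow\pi_{n+k}(S^k)\overset{E^\infty}{\longrightarrow}\pi_n^s\longrightarrow\pi_nB_k .
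\end{equation}
It is valid for odd $k\geq3$ and $n+1\leq pk-2$. Near the stable range the groups $\pi_*B_k$ only involve low stems. The two outer maps involve the stems $n$ and $n+1$, which are unknown when $n$ is large. Our results say that these maps can usually be ignored.

\begin{cor}
There is a constant $\delta'>0$ such that, for all $n$ outside a set of density zero and all odd $k$ with $(p-1)k\geq n-\delta'\sqrt{n/\log n}$, there is a short exact sequence of $p$-local groups
$$0\longrightarrow\pi_{n+1}B_k\longrightarrow\pi_{n+k}(S^k)\longrightarrow\pi_n^s\longrightarrow0 .$$
For a fixed value of $n-(p-1)k$, this sequence is exact for all but $O(\log x)$ of the stems $n\leq x$.
\end{cor}

\begin{proof}
Take $\delta'=\delta/2$. For large $n$ the sequence \eqref{meta} is available. If neither $n$ nor $n+1$ lies in $\mathcal E$, Theorem \ref{main} shows that $E^\infty$ is onto in both stems. So the outer maps of \eqref{meta} vanish. The last statement follows in the same way from Theorem \ref{sparse} and Serre's theorem.
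\end{proof}

The Pontryagin--Thom construction gives a geometric form of Theorem \ref{main}.

\begin{cor}
Let $n$ and $k$ be as in Theorem \ref{main}. Every $n$-dimensional framed bordism class of $p$-power order contains a manifold which is embedded in $\mathbb R^{n+k}$, with its framing given by a trivialization of the normal bundle of the embedding.
\end{cor}

\begin{proof}
The group $\pi_{n+k}(S^k)$ is finite, and its $p$-component maps onto that of $\pi_n^s$. Take the preimage of a regular value of a smooth representative $S^{n+k}\to S^k$.
\end{proof}

\end{document}
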